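# The free resolution of the space of local fields, from the Drinfeld relations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Nakayashiki constructed a free resolution of the chiral space of local fields of the sine-Gordon model over the ring of local integrals of motion. We give a short proof of his theorem. Exactness rests on one Drinfeld relation and the identity $1+3+\dots+(2j-1)=j^2$. Freeness holds because, at $q=\sqrt{-1}$, the divided squares of $x_0^\pm$ generate an ordinary $\mathfrak{sl}_2$ that commutes with the integrals of motion.

## 1. Introduction

### The theorem

Let $V=\bigoplus_{n\in\mathbb Z}V_n$ be the sum of the two level one modules of $U_q(\widehat{\mathfrak{sl}}_2)$ at $q=i=\sqrt{-1}$. Its subspace of weight $n$ is the graded space

$$V_n=\mathbb C[b_{-1},b_{-2},\dots]\,|n\rangle,\qquad \deg b_{-r}=r,\qquad \deg|n\rangle=\lfloor n^2/4\rfloor. \tag{1}$$

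Write $E=x_0^+$ and $F=x_0^-$, and let $E^{(2)},F^{(2)}$ be their divided squares. These operators are recalled in §2. Put

$$\mathcal D=\mathbb C[b_{-1},b_{-3},\dots],\qquad A_n=V_n\big/\big(FV_{n+2}+F^{(2)}V_{n+4}\big)\quad(n\ge0).$$

By the work of Feigin et al. [FJKMMT], $A_n$ is the chiral space of local fields of weight $n$, and $\mathcal D$ is the ring of local integrals of motion.

Let $\mathcal D_+\subset\mathcal D$ be the ideal generated by the variables. Then $H_n=V_n/\mathcal D_+V_n$ is a fermionic Fock space, with fermions $\psi_j:H_n\to H_{n-2}$ for $j\equiv n \pmod 2$ (see §4). Define

$$
\begin{aligned}
&n\text{ even:}&\omega&=\sum_{j\ge1}\psi_{2-2j}\psi_{2j},&W_n&=H_n/\omega H_{n+4};\\
&n\text{ odd:}&\omega&=\sum_{j\ge1}\psi_{1-2j}\psi_{1+2j},&W_n&=H_n/(\psi_1H_{n+2}+\omega H_{n+4}).
\end{aligned}
$$

**Theorem** (Nakayashiki [N1]). *Let $n\ge0$.*

*(a) If $n$ is even, then $P_n=V_n/F^{(2)}V_{n+4}$ is isomorphic to $\mathcal D\otimes W_n$ as a graded $\mathcal D$-module, and*

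$$\cdots\xrightarrow{F}P_{n+4}\xrightarrow{F}P_{n+2}\xrightarrow{F}P_n\longrightarrow A_n\longrightarrow0$$

*is a free resolution of $A_n$.*

*(b) If $n$ is odd, then $A_n\cong\mathcal D\otimes W_n$ as a graded $\mathcal D$-module.*

Part (a) is the main result of [N1], Theorem 1 together with Proposition 2. Part (b) is Theorem 2(i) there, where the odd $W_n$ is written $W_{n,0}$ and is described using the monomials without $\psi_1$.

### The known proof

The proof in [N1] has five steps.

1. Fermionize, differentiate in $q$ to express $F^{(2)}$ as a double integral, and expand it in fermions with coefficients in $\mathcal D$.
2. Remove these coefficients by an infinite triangular change of fermions, due to Babelon, Bernard and Smirnov [BBS]. This gives freeness.
3. Split the new Fock space into sectors and truncate them to Koszul complexes. This gives exactness of $F$.
4. Build auxiliary $\mathfrak{sl}_2$-actions on finite truncations of that Fock space. This gives injectivity of $F^{(2)}$.
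5. Chase a diagram.

Steps 1 and 2 are then repeated for odd weights. The same method is used for KdV fields in [N2]. I know of no other proof.

### What is new

We replace steps 1–4 by two short arguments, neither of which uses fermions.

* If $v\in\ker F$ is not in the image of $F$, then $x^+_{-(2j-1)}\cdots x^+_{-3}x^+_{-1}v\neq0$ for every $j$. In positive weight this contradicts the grading (1).
* The operators $E^{(2)}$ and $F^{(2)}$ already generate a $\mathcal D$-linear action of $\mathfrak{sl}_2$. This gives injectivity and freeness at once.

No change of fermions, truncation or Koszul complex is needed. Fermions appear only afterwards, in a short computation that identifies the space of generators with $W_n$.

The final diagram chase is Nakayashiki's. The $\mathfrak{sl}_2$-action is an instance of Lusztig's quantum Frobenius map and its splitting [L, M], but we verify it directly. Beyond the definition of $V$, the proof of freeness and exactness uses only the finite-dimensional representation theory of $\mathfrak{sl}_2$. No result of [N1] is used.

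## 2. The module $V$

We recall the Frenkel–Jing construction [FJ] in the normalization of [FJKMMT, N1], with the sign of the degree reversed.

First let $q$ be an indeterminate, and take coefficients in $\mathbb C[q^{\pm1}]$ in (1). Put $[n]=(q^n-q^{-n})/(q-q^{-1})$ and $x^{(2)}=x^2/[2]$. For $r\ge1$ let

$$b_r=r(q^r+q^{-r})\,\partial/\partial b_{-r},$$

and let $S$ be the shift $|n\rangle\mapsto|n+2\rangle$. The currents $x^\pm(z)=\sum_kx_k^\pm z^{-k-1}$ act on $V_n$ by

$$
\begin{aligned}
x^+(z)&=\exp\Big(\sum_{r\ge1}\frac{b_{-r}}r z^r\Big)\exp\Big(-\sum_{r\ge1}\frac{b_r}r(qz)^{-r}\Big)S\,z^{n},\\
x^-(z)&=\exp\Big(-\sum_{r\ge1}\frac{b_{-r}}r (qz)^r\Big)\exp\Big(\sum_{r\ge1}\frac{b_r}rz^{-r}\Big)S^{-1}z^{-n}.
\end{aligned}\tag{2}
$$

The operator $x_k^\pm$ changes the weight by $\pm2$ and the degree by $-k$.

Of the defining relations of $U_q(\widehat{\mathfrak{sl}}_2)$ we need only the one for $[x_k^+,x_0^-]$ with $k\le0$. On $V_n$ it reads

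$$[E,F]=[n],\qquad [F,x^+_{-s}]=\frac{q^{s-n}}{q-q^{-1}}\,\varphi_s\quad(s\ge1),\tag{3}$$

where

$$\sum_{s\ge0}\varphi_sz^s=\exp\Big(-\sum_{r\ge1}\frac{q^r-q^{-r}}r\,b_{-r}z^r\Big).$$

We also recall why everything is $\mathcal D$-linear at $q=i$, using the symmetrization of Chari and Jing [CJ]. Moving the derivatives to the right gives

$$x^\pm(z)x^\pm(w)=(z-w)(z-q^{\mp2}w)\,N^\pm(z,w),\tag{4}$$

where the normally ordered product $N^\pm$ is symmetric in $z$ and $w$. The symmetric part of the prefactor is $\frac12(1+q^{\mp2})(z-w)^2$. Hence

$$(x_0^\pm)^{(2)}=\tfrac12q^{\mp1}\operatorname{Res}_z\operatorname{Res}_w\,(z-w)^2N^\pm(z,w).\tag{5}$$

So the divided squares specialize to $q=i$. At this value $[2]=0$, and therefore $E^2=F^2=0$. Moreover $b_r=0$ for odd $r>0$, so (2) and (5) contain no derivatives in the variables of $\mathcal D$. Thus $x_k^\pm$, $E^{(2)}$ and $F^{(2)}$ are $\mathcal D$-linear.

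From now on $q=i$ unless stated otherwise.

## 3. Exactness and freeness

**Lemma 1.** *If $n\ge1$, the kernel of $F$ on $V_n$ is $FV_{n+2}$.*

*Proof.* Put

$$\beta_j=b_{-(2j-1)},\qquad y_j=x^+_{-(2j-1)},\qquad I_j=\beta_1V+\dots+\beta_jV,\qquad I_0=0.$$

Each $I_j$ is stable under all $\mathcal D$-linear operators. At $q=i$ only odd $r$ contribute to $\varphi_s$. So $\varphi_{2j-1}$ is a nonzero multiple of $\beta_j$ modulo $\beta_1,\dots,\beta_{j-1}$. By (3), on each weight space

$$Fy_j-y_jF\equiv c\,\beta_j\pmod{I_{j-1}}\qquad\text{for some }c\in\mathbb C^\times.\tag{6}$$

Suppose the lemma fails. Since $F$ preserves degree, there is a homogeneous $v_0\in V_n$, say of degree $d$, with $Fv_0=0$ and $v_0\notin FV$. Define $v_j=y_jv_{j-1}$. We claim that for all $j\ge0$,

$$Fv_j\in I_j\qquad\text{and}\qquad v_j\notin FV+I_j.$$

This holds for $j=0$. Assume it for $j-1$, and work modulo $I_{j-1}$. By (6) we have $Fv_j\equiv c\beta_jv_{j-1}$, which gives the first assertion.

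If the second failed, we could write $v_j\equiv Fu+\beta_jw$. Applying $F$ gives $c\beta_jv_{j-1}\equiv\beta_jFw$. Multiplication by the variable $\beta_j$ is injective on $V/I_{j-1}$, so $cv_{j-1}\equiv Fw$. This contradicts the induction hypothesis, and the claim follows.

In particular $v_j\ne0$. It has weight $n+2j$ and degree $d+1+3+\dots+(2j-1)=d+j^2$. By (1),

$$d+j^2\ \ge\ \lfloor(n+2j)^2/4\rfloor\ \ge\ nj+j^2.$$

This is false for $j>d$. ∎

**Lemma 2.** *Let $M_n=V_n$ for even $n$, and $M_n=V_n\cap\ker E$ for odd $n$. Then*

$$M_n=(M_n\cap\ker E^{(2)})\oplus F^{(2)}M_{n+4}$$

*as graded $\mathcal D$-modules, and $F^{(2)}$ is injective on $M_n$ for $n\ge2$.*

*Proof.* For indeterminate $q$, the relations $[E,F]=[n]$ and $[k+1]+[k-1]=[2][k]$ give the usual identities on $V_n$:

$$[E,F^{(2)}]=[n-1]\,F,\qquad [E^{(2)},F^{(2)}]=[n]\,FE+\frac{[n][n-1]}{[2]}.$$

At $q=i$ we have

$$[2m]=0,\qquad[2m+1]=(-1)^m,\qquad[2m]/[2]=(-1)^{m-1}m.$$

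The first identity shows that $F^{(2)}$ commutes with $E$ in odd weights. So $M=\bigoplus_nM_n$ is stable under $F^{(2)}$, and it is clearly stable under $E^{(2)}$. The term $[n]FE$ vanishes on $M_n$ for both parities. The second identity therefore becomes

$$[E^{(2)},F^{(2)}]=(-1)^n\lfloor n/2\rfloor\qquad\text{on }M_n.$$

Thus $e=(-1)^nE^{(2)}$, $f=F^{(2)}$ and $h=\lfloor n/2\rfloor$ define a $\mathcal D$-linear action of $\mathfrak{sl}_2$ on $M$. It preserves degree, and $M$ is finite-dimensional in each degree by (1). Every finite-dimensional $\mathfrak{sl}_2$-module equals $\ker e\oplus\operatorname{im}f$, and $f$ is injective on the eigenspaces of $h$ with positive eigenvalue. ∎

We also need a standard fact: *a graded $\mathcal D$-module direct summand $L$ of $V_n$ is isomorphic to $\mathcal D\otimes(L/\mathcal D_+L)$.* To see this, write $V_n=L\oplus L'$. Lifting a homogeneous basis gives a map $\mathcal D\otimes(L/\mathcal D_+L)\to L$, which is onto by induction on degree. Do the same for $L'$. The sum of the two maps is a surjection $\mathcal D\otimes H_n\to V_n$ between spaces of the same finite dimension in each degree. So both maps are bijective.

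**Proof of the Theorem, part (a).** Write $f=F^{(2)}$. By Lemma 2, $P_n$ is isomorphic to a graded direct summand of $V_n$. Hence

$$P_n\cong\mathcal D\otimes\big(H_n/fH_{n+4}\big).\tag{7}$$

Since $F^2=0$ and $Ff=fF$, the sequence in (a) is a complex. The cokernel of $P_{n+2}\to P_n$ is $A_n$ by definition.

Now let $k\ge n+2$ be even, and suppose $v\in V_k$ satisfies $Fv=fw$ with $w\in V_{k+2}$. Then $fFw=F^2v=0$, so $Fw=0$ by Lemma 2. By Lemma 1, $w=Fu$ for some $u\in V_{k+4}$. Then $F(v-fu)=0$, so $v-fu\in FV_{k+2}$, again by Lemma 1. This is exactness at $P_k$.

**Part (b).** In odd weights $EF-FE=\pm1$. As $E^2=0$, it follows that $V_n=M_n+FV_{n+2}$. The sum is direct, because a vector in the intersection is killed by both $E$ and $F$. The operator $f$ preserves $M$ and $FV$, so $A_n\cong M_n/fM_{n+4}$.

By Lemma 2 this is isomorphic to a graded direct summand of $M_n$, and hence of $V_n$. Therefore

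$$A_n\cong\mathcal D\otimes\big(H_n/(FH_{n+2}+fH_{n+4})\big).\tag{8}$$

It remains only to recognize the second factors in (7) and (8) as $W_n$.

## 4. The generators in fermionic notation

At $q=i$ the prefactor in (4) is $(z-w)(z+w)$. For each $v\in V$, the series $N^-(z,w)v$ lies in $V((z))((w))$. We may therefore multiply (4) by

$$\frac{z-w}{z+w}=1+2\sum_{k\ge1}(-w/z)^k.$$

Taking residues and using (5) and $F^2=0$, we get

$$F^{(2)}=i\sum_{k\ge1}(-1)^kx^-_{-k}x^-_k.\tag{9}$$

Put $u_r=(-1)^{r-1}b_{-2r}/(2r)$, so that $H_n=\mathbb C[u_1,u_2,\dots]|n\rangle$. By (2), the current $x^-(z)$ acts on $H_n$ as

$$\psi(z)=\exp\Big(\sum_{r\ge1}u_rz^{2r}\Big)\exp\Big(-\sum_{r\ge1}\frac{z^{-2r}}r\frac{\partial}{\partial u_r}\Big)S^{-1}z^{-n}=\sum_{j\equiv n\ (2)}\psi_jz^{-j}.$$

This is the standard formula for the free fermion in the boson–fermion correspondence [DJKM]. So on $H_n$ the mode $x_k^-$ equals $\psi_{k+1}$ if $k+1\equiv n\pmod 2$, and is zero otherwise. Together with (9), this gives on $H_n$

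$$F=0,\quad F^{(2)}=-i\omega\quad(n\text{ even});\qquad\quad F=\psi_1,\quad F^{(2)}=i\omega\quad(n\text{ odd}).\tag{10}$$

Hence the second factors in (7) and (8) are $W_n$. This completes the proof of the Theorem. ∎

## 5. Complements

Nothing in this section is needed for the Theorem. We recover the character formula, the cohomology groups and the coordinate form of the differential found in [N1].

**Characters.** Write $\operatorname{ch}L=\operatorname{tr}_Lp^{\deg}$. For every $n\ge0$,

$$\operatorname{ch}A_n=\operatorname{ch}V_n-\operatorname{ch}V_{n+2}=\frac{p^{\lfloor n^2/4\rfloor}(1-p^{n+1})}{\prod_{r\ge1}(1-p^r)}.$$

For even $n$, take the alternating sum of $\operatorname{ch}P_k=\operatorname{ch}V_k-\operatorname{ch}V_{k+4}$ along the resolution. For odd $n$, Lemma 1 gives $FV_{n+2}\cong M_{n+2}$, so $\operatorname{ch}V_n=\operatorname{ch}M_n+\operatorname{ch}M_{n+2}$. The formula then follows from $\operatorname{ch}A_n=\operatorname{ch}M_n-\operatorname{ch}M_{n+4}$.

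**Cohomology.** The de Rham type complex $A_n\otimes\Omega^{\frac\infty2-k}$ of [N1] is the Koszul complex of $b_{-1},b_{-3},\dots$ with coefficients in $A_n$. Its cohomology in degree $\frac\infty2-k$ is therefore $\operatorname{Tor}_k^{\mathcal D}(A_n,\mathbb C)$.

For even $n$, the differentials of the resolution vanish modulo $\mathcal D_+$ by (10), so this group is $W_{n+2k}$. For odd $n$ it is $W_n$ when $k=0$, and zero when $k>0$.

**Coordinates.** The complex in (a) is defined without reference to bases. If the particular bases of [BBS, N1] are wanted, (9) yields them quickly.

In even weights identify $V_n=\mathcal D\otimes H_n$. Then $x^-(z)=\big(\sum_rT_rz^r\big)\psi(z)$, where $T_0=1$ and $T_r\in\mathcal D$ has degree $r$. Thus

$$F=\sum_{j\ge1}T_{2j-1}\psi_{2j},\qquad F^{(2)}=-i\sum_{j\ge1}\theta_j\psi_{2j},\qquad\theta_j=\sum_{k=1}^{2j-1}(-1)^{k-1}T_{2j-1-k}\,x^-_{-k}.$$

The $\theta_j$ anticommute with each other and with every $\psi_l$, and $\theta_j\equiv\psi_{2-2j}$ modulo $\mathcal D_+$. Let $\psi_l^*$ be the conjugate fermions. Define a $\mathcal D$-linear map $\Phi$ by replacing each $\psi_{2-2j}$ with $\theta_j$ in the standard basis vectors

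$$\psi_{2-2j_1}\cdots\psi_{2-2j_r}\psi^*_{2k_1}\cdots\psi^*_{2k_s}|0\rangle\qquad(j_a,k_a\ge1).$$

This map preserves degree and is the identity modulo $\mathcal D_+$, so it is bijective. For $j\ge1$ it commutes with $\psi_{2j}$ and satisfies $\Phi\psi_{2-2j}=\theta_j\Phi$. Hence $F\Phi=\Phi F$ and $F^{(2)}\Phi=-i\Phi\omega$. So $\Phi$ identifies the resolution with $\mathcal D\otimes W_\bullet$, with differential $\sum_jT_{2j-1}\otimes\psi_{2j}$.
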